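\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\src}{\operatorname{src}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\title[Strict positivity for finite-fiber systems]
{Strict positivity for finite-fiber systems\\ and rainbow arborescences}
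\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ju, Ni, Wang, and Xiao proved that the quotient Laplacian determinant of a
finite-fiber system has nonnegative coefficients. We ask which of these
coefficients are nonzero. The exponents of the determinant lie in a product of
simplices, and we prove that if the vertices of a two-dimensional face occur,
then every lattice point of that face occurs. Over a base with one vertex, the
same assertion for faces of all dimensions is Yokoi's rainbow arborescence
conjecture. Our theorem settles that conjecture for three distinct
arborescences with arbitrary roots and multiplicities.

The proof shows that the cycles of the exchange graph of arborescences, with
the root allowed to move, are generated by cycles of length at most four.
A winding number argument then excludes a missing monomial. The general
conjecture remains open. For arbitrary families we find a rainbow spanning
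forest with at most \(\log_2(n+1)\) roots, where \(n\) is the number of
vertices.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

All digraphs below are finite and may have loops and parallel edges. An
\emph{arborescence} of a digraph \(H\), rooted at \(r\), is a spanning tree in
which every vertex has a directed path to \(r\). When the edges carry weights,
\(A_r(H)\) denotes the sum, over these trees, of the product of their edge
weights.

A \emph{finite-fiber system} \(F\) over a digraph \(G\) assigns a nonempty finite
set \(S_v\) to each vertex \(v\) and a map \(f_e:S_u\to S_v\) to each edge
\(e:u\to v\). Ju, Ni, Wang, and Xiao~\cite{jnwx} introduced these systems
together with a determinant \(P_F\), a polynomial in variables \(x_e\) indexed by
the edges of \(G\). For a \(k\)-fold cover, \(P_F/k\) is the arborescence ratio
studied by Chepuri et al.~\cite{chepuri}. The main theorem of~\cite{jnwx} says
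that \(P_F\) always has nonnegative integer coefficients, which proves a
conjecture of Pylyavskyy.

It is natural to ask next which coefficients are positive. Put
\(d_v=|S_v|-1\). The set \(\supp P_F\) of exponents occurring in \(P_F\) lies in
the product of simplices
\[
 \Pi_F=\Bigl\{\alpha\in\R_{\ge0}^{E(G)}:
 \sum_{\src(e)=v}\alpha_e=d_v\ \text{ for all }v\in V(G)\Bigr\}.
\]
A vertex of \(\Pi_F\) uses at most one edge out of each base vertex, and its
coefficient is easy to compute. The question is whether the vertices force the
other lattice points to occur.

For a base with one vertex, this is an open problem of Yokoi. Her
\emph{rainbow arborescence conjecture}~\cite[Conjecture~1.1]{bkyy} asserts that
from any \(n-1\) arborescences on the same \(n\) vertices one can choose one edge
each so as to form an arborescence. Equivalently, given arborescences
\(T_1,\ldots,T_k\) and nonnegative integers \(\alpha_i\) with sum \(n-1\), some
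arborescence of their disjoint union has exactly \(\alpha_i\) edges from \(T_i\).
The roots are not prescribed.

B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite{bkyy} proved the conjecture when
every given tree is a path or a star, when the underlying undirected graph has
at most one cycle, and when at most two vertices are roots of more than one of
the \(n-1\) trees. The last result covers \(k\le2\). They also showed that
prescribing the root makes the existence question NP-complete.

Here we prove strict positivity on every two-dimensional face, over an
arbitrary base.

\begin{theorem}\label{thm:main}
Let \(F\) be a finite-fiber system, and let \(\Phi\) be a face of \(\Pi_F\) of
dimension at most two. If every vertex of \(\Phi\) lies in \(\supp P_F\), then
\[
 [\mathbf x^\alpha]P_F\ge1
 \qquad\text{for every lattice point }\alpha\in\Phi .
\]
\end{theorem}

\begin{corollary}\label{cor:three}
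Let \(T_1,T_2,T_3\) be arborescences on the same \(n\) vertices, and let
\(\alpha_1,\alpha_2,\alpha_3\) be nonnegative integers with sum \(n-1\). The
disjoint union of the \(T_i\) has an arborescence containing exactly
\(\alpha_i\) edges of \(T_i\) for each \(i\).
\end{corollary}

The proof is topological. The idea of passing from simple connectivity to
prescribed counts in three colors is due to Aharoni et al.~\cite{fair}, who
applied it to perfect matchings of complete bipartite graphs and obtained the
counts up to an error of one. For arborescences we obtain them exactly.

We do not prove the conjecture for \(k\ge4\). Our result for general families
allows several roots. Call a set of edges \emph{rainbow} if it contains at most
one edge from each given tree.

\begin{theorem}\label{thm:forest}
Any family of at least \(n-1\) arborescences on the same \(n\) vertices has a
rainbow spanning forest with at most \(\log_2(n+1)\) components, each directed
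toward a root.
\end{theorem}

The theorem of Aharoni, Kotlar, and Ziv~\cite{akz} on rainbow sets in two
matroids gives \(1+\sqrt{n-1}\) components in this setting.

\section*{Paper organization}

Section~\ref{sec:faces} recalls the quotient Laplacian and reduces
Theorem~\ref{thm:main} to three kinds of base graph.
Section~\ref{sec:exchange} describes the cycles of the exchange graph, and
Section~\ref{sec:winding} turns this description into a criterion for covering
a lattice polygon. Section~\ref{sec:proofs} applies the criterion to prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:three}.
Section~\ref{sec:higher} proves Theorem~\ref{thm:forest} and states the
remaining problem.

\section{Finite-fiber systems and their faces}\label{sec:faces}

We use the notation of~\cite{jnwx}. A system \(F\) determines a digraph, also
written \(F\), on \(\bigsqcup_vS_v\). For each base edge \(e:u\to v\) and each
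\(p\in S_u\), it has an edge \((e,p):p\to f_e(p)\) of weight \(x_e\), which we
call an \emph{\(e\)-edge}.

Let \(U_v\) be the space of rational-valued functions on \(S_v\) modulo
constants. Composition with \(f_e\) induces a linear map \(T_e:U_v\to U_u\).
The \emph{quotient Laplacian} \(Q_F\) has blocks
\begin{equation}\label{eq:blocks}
 Q_F[u,v]=\delta_{uv}\Bigl(\sum_{\src(e)=u}x_e\Bigr)\id
 -\sum_{e:u\to v}x_eT_e,
\end{equation}
and \(P_F=\det Q_F\). Thus \(Q_F\) is the map induced by the outgoing Laplacian
\(L_F\) modulo the functions that are constant on fibers. On those functions,
\(L_F\) acts as \(L_G\).

The following identity refines~\cite[Lemma~2.4]{jnwx} by fixing the fiber that
contains the root.

\begin{lemma}[Roots in one fiber]\label{lem:roots}
For every base vertex \(u\),
\begin{equation}\label{eq:roots}
 \sum_{p\in S_u}A_p(F)=A_u(G)\,P_F .
\end{equation}
\end{lemma}

\begin{proof}
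Let \(E\) be multiplication by the indicator of \(S_u\). It preserves the
fiber-constant functions. Denote its restriction by \(E'\) and the induced map
on the quotient by \(E''\). Then
\[
 \det(tE+L_F)=\det(tE'+L_G)\det(tE''+Q_F).
\]
Since \(\det L_G=0\), the coefficient of \(t\) on the right is \(P_F\) times the
principal cofactor of \(L_G\) at \(u\). On the left it is the sum of the
principal cofactors of \(L_F\) at the points of \(S_u\). By the matrix-tree
theorem~\cite{ck}, the principal cofactor of \(L_H\) at \(r\) is \(A_r(H)\).
\end{proof}

In particular, over a base with one vertex, \(P_F\) counts all arborescences
of \(F\). The next example shows that \(\supp P_F\) need not contain every
lattice point of its convex hull.

\begin{example}[A missing midpoint]\label{ex:hole}
Take one base vertex with fiber \(\{0,1,2,3\}\) and loops \(x,y,z\), named after
their weights. Let
\[
 f_x:1\mapsto0,\ 2\mapsto1,\qquad
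 f_y:2\mapsto3,\ 3\mapsto0,\qquad
 f_z:1\mapsto2,\ 3\mapsto2,
\]
with all other points fixed. Every arborescence is rooted at \(0\), and
\[
 P_F=x^2z+x^2y+xy^2+y^2z .
\]
The exponent of \(xyz\) is the midpoint of two exponents that occur, but it
does not occur itself.
\end{example}

\begin{lemma}[Reduction of the base]\label{lem:reduction}
It suffices to prove Theorem~\ref{thm:main} when \(\Phi=\Pi_F\), every fiber has
at least two points, and the base has one of the following forms.
\begin{enumerate}
\item[(I)] There is one vertex, with three loops.
\item[(II)] There are two vertices \(u,v\), each of outdegree two, and exactly
one of the edges out of \(v\) is a loop.
\item[(III)] There are two vertices, each of outdegree two, and no loops.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonempty face \(\Phi\) is specified by a nonempty set \(E_v\) of edges out of
each vertex \(v\) with \(d_v>0\). Its dimension is \(\sum_v(|E_v|-1)\). Delete
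every edge not in one of these sets. This sets the corresponding variables to
zero and preserves the coefficients indexed by \(\Phi\), so we may assume
\(\Phi=\Pi_F\).

We use two factorizations. First, suppose that no edge leaves a set
\(W\subseteq V(G)\). Then \eqref{eq:blocks} is block triangular, and
\begin{equation}\label{eq:triangular}
 P_F=P_{F|_W}\,P_{F'} .
\end{equation}
Here \(F'\) is the system on \(V(G)\setminus W\) in which each edge from a
vertex \(v\) into \(W\) is replaced by a loop at \(v\) with the same weight and a
constant fiber map. Such a map induces zero on \(U_v\), as required.

Second, suppose that the only edge out of \(w\) is \(e:w\to w'\), with
\(w'\ne w\). The block \(Q_F[w,w]\) is \(x_e\id\). Taking its Schur complement
subtracts \(x_aT_aT_e\) from the block \([v,w']\) for each edge \(a:v\to w\).
Hence
\begin{equation}\label{eq:bypass}
 P_F=x_e^{d_w}P_{F'},
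\end{equation}
where \(F'\) omits \(w\) and redirects each such \(a\) to \(w'\), with fiber map
\(f_e\circ f_a\).

A vertex \(w\) with \(d_w=0\) now has no outgoing edge, and
\eqref{eq:triangular} with \(W=\{w\}\) removes it. A vertex of outdegree one is
removed by \eqref{eq:triangular} if its edge is a loop, and by
\eqref{eq:bypass} otherwise. Each removal divides \(P_F\) by a scalar multiple
of a monomial, and the scalar is nonzero because \(P_F\ne0\). The remaining
fibers and outdegrees are unchanged. Thus the hypothesis passes to the smaller
system, and nonvanishing of all coefficients passes back. Nonzero coefficients
are at least one, since \(P_F\in\Z_{\ge0}[\mathbf x]\)
by~\cite[Theorem~2.3]{jnwx}.

We arrive at a base in which every outdegree is at least two. If it is empty,
there is nothing to prove. Otherwise it has one vertex with two or three
loops, or two vertices of outdegree two. In the latter case, if some vertex
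has two loops, then \eqref{eq:triangular} writes \(P_F\) as a product of two
one-vertex determinants in disjoint variables, each satisfying the hypothesis.
If neither vertex has two loops, the base has form (II) or (III). Finally, a
base with one vertex and two loops reduces to (I): duplicate one loop, and
afterwards set the new variable to zero.
\end{proof}

\section{The exchange graph}\label{sec:exchange}

\begin{definition}
The \emph{exchange graph} \(X(H)\) of a digraph \(H\) has as vertices all
arborescences of \(H\), with any root. Two are adjacent if one is obtained from
the other by removing one edge and adding another. We write \(X_r(H)\) for the
subgraph induced by the arborescences rooted at \(r\). A step within some
\(X_r(H)\) is called \emph{root-preserving}.
\end{definition}

A root-preserving step changes the outgoing edge of a single vertex. To
describe the other steps, call a spanning subgraph a \emph{unicycle} if every
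vertex has outdegree one and there is exactly one directed cycle. Deleting any
edge of that cycle leaves an arborescence rooted at the source of the deleted
edge, and the resulting arborescences are pairwise adjacent. Conversely, the
union of two adjacent arborescences with different roots is a unicycle, and
both arise from it in this way.

\begin{definition}\label{def:closed}
Let \(\omega\) be a real function on ordered pairs of adjacent arborescences
with \(\omega(\tau,\tau')=-\omega(\tau',\tau)\), and put
\(\omega(\tau,\tau)=0\). We call \(\omega\) \emph{closed} if it sums to zero
along every closed walk of length three, and along every closed walk of length
four that has a root-preserving step. We call it \emph{exact} if
\(\omega(\tau,\tau')=\psi(\tau')-\psi(\tau)\) for some function \(\psi\).
\end{definition}

We first treat a fixed root. Homotopy arguments for rooted arborescences go
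back to Lov\'asz~\cite{lovasz} and to Bj\"orner, Korte, and
Lov\'asz~\cite{bkl}; the version needed here is elementary.

\begin{lemma}[Fixed root]\label{lem:fixed}
If \(X_r(H)\) is nonempty, then it is connected, and the restriction to it of
any closed function is exact.
\end{lemma}

\begin{proof}
Fix \(\tau_0\in X_r(H)\). List the nonroot vertices as \(v_1,\ldots,v_m\) in
order of nondecreasing distance to \(r\) in \(\tau_0\). For \(\tau\in X_r(H)\),
let \(\pi_i\tau\) use the edges of \(\tau_0\) out of \(v_1,\ldots,v_i\) and the
edges of \(\tau\) elsewhere. This is an arborescence: from any vertex, one
follows \(\tau\) until reaching \(\{r,v_1,\ldots,v_i\}\) and then follows
\(\tau_0\). Consecutive terms of
\[
 \tau=\pi_0\tau,\ \pi_1\tau,\ \ldots,\ \pi_m\tau=\tau_0
\]
are equal or adjacent, so \(X_r(H)\) is connected.

Let \(\omega\) be closed, and put
\(\psi(\tau)=-\sum_{i=1}^m\omega(\pi_{i-1}\tau,\pi_i\tau)\). If \(\tau,\tau'\) are
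adjacent in \(X_r(H)\), then \(\pi_i\tau,\pi_i\tau'\) are equal or adjacent.
After consecutive repetitions are dropped,
\[
 \pi_{i-1}\tau,\quad\pi_{i-1}\tau',\quad\pi_i\tau',\quad\pi_i\tau,\quad
 \pi_{i-1}\tau
\]
is therefore a closed walk of length at most four in \(X_r(H)\), and \(\omega\)
sums to zero along it. Adding these relations over \(i\) gives
\(\omega(\tau,\tau')=\psi(\tau')-\psi(\tau)\).
\end{proof}

Now let the root move. The connectivity assertion below is known; see Ito et
al.~\cite{ito}. The operation \(m_e\) in the proof is the one used by
Anantharam and Tsoucas~\cite{at} for the Markov chain tree theorem.

\begin{proposition}[Cycles of the exchange graph]\label{prop:exact}
If \(X(H)\) is nonempty, then it is connected, and every closed function on it
is exact.
\end{proposition}

\begin{proof}
Let \(R\) be the set of roots of arborescences, that is, the set of vertices
reachable from every vertex. No edge leaves \(R\), and \(R\) induces a strongly
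connected subgraph. For a nonloop edge \(e:r\to s\) in \(R\) and
\(\tau\in X_r(H)\), form \(m_e\tau\in X_s(H)\) by adding \(e\) and deleting the
edge of \(\tau\) out of \(s\). Since \(\tau\) and \(m_e\tau\) are adjacent,
Lemma~\ref{lem:fixed} implies that \(X(H)\) is connected.

Let \(\omega\) be closed. By Lemma~\ref{lem:fixed}, after subtracting an exact
function we may assume that \(\omega\) vanishes on all root-preserving steps.
If \(\tau,\tau'\) are adjacent in \(X_r(H)\), then \(m_e\tau,m_e\tau'\) are equal
or adjacent in \(X_s(H)\). The closed walk
\(\tau,\tau',m_e\tau',m_e\tau,\tau\) gives
\(\omega(\tau,m_e\tau)=\omega(\tau',m_e\tau')\). As \(X_r(H)\) is connected, the
number
\[
 c(e)=\omega(\tau,m_e\tau)
\]
depends only on \(e\). Put \(c(e)=0\) for loops.

Consider a unicycle \(C\) whose cycle has edges \(e_1,\ldots,e_\ell\) in order,
with \(\ell\ge2\). Write \(\tau_i=C\setminus\{e_i\}\), with indices modulo
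\(\ell\). Then \(\tau_{i+1}=m_{e_i}\tau_i\). The \(\tau_i\) are pairwise adjacent,
so the relations for triangles yield
\begin{equation}\label{eq:cycle}
 \omega(\tau_i,\tau_j)=c(e_i)+\cdots+c(e_{j-1})\quad(1\le i<j\le\ell),
 \qquad\sum_{i=1}^{\ell}c(e_i)=0 .
\end{equation}

Every simple directed cycle in \(R\) belongs to a unicycle. Indeed, take an
arborescence rooted on the cycle and give the vertices of the cycle their
cycle edges instead. Thus \(c\) sums to zero on every simple directed cycle in
\(R\), and hence on every closed directed walk in \(R\). By strong
connectivity, the sum of \(c\) along a directed walk depends only on its
endpoints. There is consequently a function \(\chi\) on \(R\) with
\(c(e)=\chi(s)-\chi(r)\) for every edge \(e:r\to s\) in \(R\).

Every step that changes the root comes from a unicycle, so \eqref{eq:cycle}
gives
\[
 \omega(\tau,\tau')
 =\chi(\operatorname{root}\tau')-\chi(\operatorname{root}\tau).
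\]
For root-preserving steps, both sides vanish. Hence \(\omega\) is exact.
\end{proof}

\section{Winding numbers}\label{sec:winding}

\begin{definition}\label{def:admissible}
A map \(\varphi\) from the arborescences of \(H\) to \(\Z^2\) is
\emph{admissible} if each step of \(X(H)\) changes each coordinate by at most
one, and at least one of the following holds.
\begin{enumerate}
\item[(a)] No step changes \(\varphi\) by \(\pm(1,1)\).
\item[(b)] No root-preserving step changes both coordinates.
\end{enumerate}
\end{definition}

\begin{lemma}[No winding around a missing point]\label{lem:winding}
Let \(\varphi\) be admissible, and suppose that \(o\in\Z^2\) is not one of its
values. For every closed walk in \(X(H)\), the polygonal curve joining the
successive values of \(\varphi\) has winding number zero around \(o\).
\end{lemma}

\begin{proof}
Translate so that \(o=0\). Let \(\tau,\tau'\) be adjacent, and put
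\(p=\varphi(\tau)\) and \(q=\varphi(\tau')\). These are nonzero integer vectors
with \(|p-q|^2\le2\), so
\[
 2\langle p,q\rangle=|p|^2+|q|^2-|p-q|^2\ge0 .
\]
In particular, the segment from \(p\) to \(q\) avoids the origin. Let
\(\omega(\tau,\tau')\) be the signed angle from \(p\) to \(q\). Then
\(|\omega(\tau,\tau')|\le\pi/2\), with equality only if \(p\) and \(q\) are
perpendicular unit vectors.

The sum of \(\omega\) along a closed walk is \(2\pi\) times the winding number.
It therefore vanishes for walks of length three. For length four it can be
nonzero only if all four angles equal \(\pi/2\) or all equal \(-\pi/2\). The
curve then runs around the square with vertices \((\pm1,0)\) and \((0,\pm1)\).
Two sides of that square have direction \(\pm(1,1)\), which is impossible under
(a). All four sides change both coordinates, so under (b) the walk has no
root-preserving step.

Thus \(\omega\) is closed. By Proposition~\ref{prop:exact} it is exact, and its
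sum along every closed walk is zero.
\end{proof}

\begin{proposition}[Covering a polygon]\label{prop:polygon}
Let \(\varphi\) be admissible, and let \(K\) be a convex lattice polygon with
sides \(K_1,\ldots,K_m\) in cyclic order. Suppose that \(X(H)\) has connected
subgraphs \(Y_1,\ldots,Y_m\) such that, with indices modulo \(m\),
\[
 \varphi(Y_i)\subseteq K_i
 \qquad\text{and}\qquad
 Y_i\cap Y_{i+1}\ne\varnothing .
\]
Then every lattice point of \(K\) is a value of \(\varphi\).
\end{proposition}

\begin{proof}
Choose \(\tau_i\in Y_{i-1}\cap Y_i\). Its image is the corner
\(K_{i-1}\cap K_i\). Join \(\tau_i\) to \(\tau_{i+1}\) by a walk in \(Y_i\). The
image of this walk goes from one end of \(K_i\) to the other. Each step changes
each coordinate by at most one, so it skips no lattice point of \(K_i\). This
accounts for the boundary of \(K\).

Together these walks form a closed walk. Its image is homotopic, within the
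boundary of \(K\), to one circuit of that boundary. It has winding number
\(\pm1\) around each interior point, so Lemma~\ref{lem:winding} shows that no
interior lattice point is missed.
\end{proof}

\section{Proofs of the strict positivity theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the three forms in Lemma~\ref{lem:reduction}. Base edges are named
after their weights.

\smallskip
\emph{Form (I).}
Let the loops be \(x,y,z\), and let the fiber have \(d+1\) points. By
Lemma~\ref{lem:roots}, \(P_F\) is the total weight of all arborescences of
\(F\). Let \(\varphi(\tau)\) record the numbers of \(x\)-edges and \(y\)-edges in
\(\tau\). A step adds one edge and removes one, so \(\varphi\) is admissible by
condition (a).

Let \(K\) be the triangle with corners \((0,0),(d,0),(0,d)\). For each loop
\(e\), consider the exchange graph of the digraph obtained from \(F\) by
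deleting all \(e\)-edges. These three graphs are mapped into the three sides of
\(K\). Any two of them meet, since by hypothesis there are arborescences of
weights \(x^d\), \(y^d\), and \(z^d\). They are connected by
Proposition~\ref{prop:exact}. Proposition~\ref{prop:polygon} now gives every
monomial of degree \(d\).

\smallskip
\emph{Form (II).}
Let \(x,x'\) be the edges out of \(u\), let \(y\) be the loop at \(v\), and let
\(y'\) be the edge from \(v\) to \(u\). Write \(a(\tau)\) and \(b(\tau)\) for the
numbers of \(x\)-edges and \(y\)-edges in an arborescence \(\tau\) of \(F\).
Since \(A_u(G)=y'\), Lemma~\ref{lem:roots} shows that
\begin{equation}\label{eq:monomial}
 x^a(x')^{d_u-a}\,y^b(y')^{d_v-b}
\end{equation}
occurs in \(P_F\) exactly when some \(\tau\) rooted in \(S_u\) has
\(a(\tau)=a\) and \(b(\tau)=b\).

If \(\tau\) is rooted in \(S_u\), put \(\tau^*=\tau\). If it is rooted at
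\(q\in S_v\), put \(\tau^*=m_{(y',q)}\tau\), which is rooted at
\(f_{y'}(q)\in S_u\). Define
\[
 \varphi(\tau)=\bigl(a(\tau^*),b(\tau^*)\bigr)
 =\bigl(a(\tau)-\varepsilon(\tau),\,b(\tau)\bigr).
\]
Here \(\varepsilon(\tau)=1\) if the root \(q\) lies in \(S_v\) and the edge of
\(\tau\) out of \(f_{y'}(q)\) is an \(x\)-edge, and \(\varepsilon(\tau)=0\)
otherwise. Each value of \(\varphi\) gives a monomial \eqref{eq:monomial} of
\(P_F\). It remains to show that \(\varphi\) takes every lattice value in
\(K=[0,d_u]\times[0,d_v]\).

We first check admissibility. The second coordinate changes by at most one in
every step. A root-preserving step at a point of \(S_v\) leaves the first
coordinate unchanged. A root-preserving step at \(p\in S_u\) leaves the second
coordinate unchanged and changes the first by at most one. In fact
\(\varepsilon\) can change only if \(p=f_{y'}(q)\), and then \(\tau^*\) does not
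change at all. This gives condition (b).

For a step that changes the root, there are three cases. If both roots lie in
\(S_u\), then \(\varepsilon=0\) and \(a\) changes by at most one. If both lie in
\(S_v\), then \(a\) is unchanged and \(\varepsilon\) changes by at most one. If
\(\tau\) is rooted in \(S_v\) and \(\tau'\) in \(S_u\), then \(\tau'\) gains an edge
out of \(S_v\) and loses one out of \(S_u\). The first coordinates of
\(\varphi(\tau)\) and \(\varphi(\tau')\) then both lie in
\(\{a(\tau)-1,a(\tau)\}\). Thus \(\varphi\) is admissible.

Let \(Y_x\), \(Y_{x'}\), and \(Y_y\) be the exchange graphs obtained after
deleting all \(x\)-edges, all \(x'\)-edges, and all \(y\)-edges, respectively.
Passing from \(\tau\) to \(\tau^*\) adds only a \(y'\)-edge. These graphs are
therefore mapped into the sides \(a=0\), \(a=d_u\), and \(b=0\) of \(K\). The
hypothesis at the corners \((0,0)\) and \((d_u,0)\) shows that \(Y_y\) meets both
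\(Y_x\) and \(Y_{x'}\). All three are connected by
Proposition~\ref{prop:exact}.

For the fourth side, use the hypothesis at \((d_u,d_v)\) to choose an
arborescence \(\sigma\) rooted in \(S_u\) with \(a(\sigma)=d_u\) and
\(b(\sigma)=d_v\). Let \(B\) be the set of its edges out of \(S_v\). Exactly one
of these is a \(y'\)-edge; call its target \(p_0\). Following \(B\) from any
point of \(S_v\) leads to \(p_0\). Let \(Y\) be the subgraph of \(X(F)\) induced
by the arborescences that are rooted in \(S_u\) and contain \(B\). It is mapped
into the side \(b=d_v\).

Form a digraph \(H'\) on \(S_u\) from the edges of \(F\) out of \(S_u\),
redirecting to \(p_0\) each edge that ends in \(S_v\). Adding \(B\) identifies
\(X(H')\) with \(Y\), so \(Y\) is connected. We have
\(\sigma\in Y\cap Y_{x'}\).

To see that \(Y\) meets \(Y_x\), we need an arborescence of \(H'\) made of
\(x'\)-edges. If \(x'\) ends at \(v\), then all its edges in \(H'\) end at
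\(p_0\), and they contain a spanning star. If \(x'\) is a loop, take an
arborescence of \(F\) rooted in \(S_u\) that realizes the corner \((0,d_v)\).
Its edges out of \(S_u\) form the required arborescence.

Proposition~\ref{prop:polygon}, applied to \(Y_x,Y_y,Y_{x'},Y\), completes this
case.

\smallskip
\emph{Form (III).}
Let \(x_1,x_2:u\to v\) and \(y_1,y_2:v\to u\) be the base edges. By symmetry,
assume \(d_v\le d_u\). We eliminate \(u\), as in~\cite[Section~4]{jnwx}. Put
\(s=x_1+x_2\). Taking the Schur complement of the block \(s\id_{U_u}\) in
\eqref{eq:blocks} gives
\begin{equation}\label{eq:schur}
 P_F=s^{d_u-d_v}\det\Bigl(\sum_{i,j}y_ix_j(\id-T_{y_i}T_{x_j})\Bigr)
 =s^{d_u-d_v}\,P_{\widehat F}\big|_{w_{ij}=y_ix_j}.
\end{equation}
Here \(\widehat F\) has one base vertex, with fiber \(S_v\) and four loops
\(w_{ij}\) carrying the maps \(f_{x_j}\circ f_{y_i}\). The coefficient of
\(w_{ij}^{d_v}\) in \(P_{\widehat F}\) equals that of \(x_j^{d_u}y_i^{d_v}\) in
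\(P_F\), and so it is nonzero.

Consider a monomial \(x_1^{\alpha_1}x_2^{\alpha_2}y_1^{\beta_1}y_2^{\beta_2}\)
with \(\alpha_1+\alpha_2=d_u\) and \(\beta_1+\beta_2=d_v\). Choose integers
\(0\le\gamma_j\le\alpha_j\) with \(\gamma_1+\gamma_2=d_v\), and set
\[
 \mu_{11}=\min(\beta_1,\gamma_1),\quad
 \mu_{12}=\beta_1-\mu_{11},\quad
 \mu_{21}=\gamma_1-\mu_{11},\quad
 \mu_{22}=d_v-\max(\beta_1,\gamma_1).
\]
This nonnegative matrix has row sums \(\beta_i\) and column sums \(\gamma_j\),
and one of \(\mu_{12},\mu_{21}\) is zero. Delete the corresponding loop of
\(\widehat F\) and apply form (I). We find that \(\prod w_{ij}^{\mu_{ij}}\)
occurs in \(P_{\widehat F}\).

Under the substitution in \eqref{eq:schur}, this monomial becomes
\(x_1^{\gamma_1}x_2^{\gamma_2}y_1^{\beta_1}y_2^{\beta_2}\). The factor
\(s^{d_u-d_v}\) supplies \(x_1^{\alpha_1-\gamma_1}x_2^{\alpha_2-\gamma_2}\). All
coefficients of \(P_{\widehat F}\) are nonnegative by Lemma~\ref{lem:roots}, so
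there is no cancellation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Take one base vertex, whose fiber is the common vertex set, and three loops.
Let the \(i\)th loop fix the root of \(T_i\) and send every other vertex to its
successor in \(T_i\). Apart from loops, the digraph \(F\) is the disjoint union
of the \(T_i\). By Lemma~\ref{lem:roots}, \(P_F\) counts its arborescences by
their numbers of edges from each \(T_i\). The tree \(T_i\) contributes
\(x_i^{n-1}\), so Theorem~\ref{thm:main} applies to \(\Phi=\Pi_F\).
\end{proof}

\begin{example}[The bound is attained]
Let \(T_1,T_2\) be the two directed Hamiltonian paths on a path with \(d+1\)
vertices. Their union has exactly one arborescence with each root, so
\(P_F=\sum_{a=0}^dx^ay^{d-a}\). Placing two such systems over two base vertices
with no edge between them gives a rectangular face on which every coefficient
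equals one.
\end{example}

\section{Faces of higher dimension}\label{sec:higher}

We now prove Theorem~\ref{thm:forest}. The augmentation step is the one used
in~\cite[Section~3.2]{bkyy} to find a rainbow tree with \(\lfloor n/2\rfloor\)
edges. We observe that it can be repeated on the uncovered vertices.

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Induct on \(n\), and refer to the given arborescences as colors. Let \(V\) be
their vertex set. Choose a rainbow tree directed toward a root \(r\), not
necessarily spanning, whose vertex set \(S\) is as large as possible. If
\(S=V\), we are done. Otherwise let \(J\) be the set of unused colors, so that
\(|J|\ge n-|S|\).

By maximality, no color in \(J\) has an edge from \(V\setminus S\) into \(S\).
Each such color is therefore rooted in \(V\setminus S\) and restricts to an
arborescence of \(V\setminus S\).

Suppose that \(|J|\ge|S|\). Start with \(R=\{r\}\) and take the colors of \(J\)
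one at a time. As long as \(R\subseteq S\), the current color has an edge
leaving \(R\), because its root is outside \(S\). Add the target of that edge to
\(R\). Every point of \(R\) is the end of a rainbow path from \(r\) inside
\(R\), with colors in \(J\).

After at most \(|S|\) steps we add a point \(w\notin S\). We obtain a rainbow
path from \(r\) to \(w\) whose other vertices lie in \(S\). Give each of those
vertices its path edge, discarding its old outgoing edge if it had one. Every
point of \(S\) follows the old tree until it meets the path, and then reaches
\(w\). This is a rainbow tree on \(S\cup\{w\}\), contrary to maximality.

Hence \(n-|S|\le|J|\le|S|-1\), and \(n'=n-|S|\) satisfies \(n'+1\le(n+1)/2\).
By induction, the colors of \(J\) give a rainbow spanning forest of
\(V\setminus S\) with at most \(\log_2(n'+1)\le\log_2(n+1)-1\) components. Adding
the tree on \(S\) finishes the proof.
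\end{proof}

Proposition~\ref{prop:exact} controls only closed walks, so the winding
argument says nothing about the interior of a face of dimension three or more.

\begin{problem}\label{prob:all}
Let \(F\) be a finite-fiber system such that every vertex of \(\Pi_F\) lies in
\(\supp P_F\). Must every lattice point of \(\Pi_F\) lie in \(\supp P_F\)?
\end{problem}

Over a base with one vertex, this is the rainbow arborescence conjecture. We do
not know whether that case implies the general one.

\section*{Declaration of AI assistance}
This paper was written by an AI system. Its proofs use no computer
calculations and have not been refereed.

\end{document}
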